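\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\def\noi{\noindent}
\def\pf{\noi{\bf Proof.\ \,}}
\def\eop{\hfill$\square$\vskip 0.15cm}
\def\C{{\bf C}}
\def\Z{{\bf Z}}
\def\one{{\bf 1}}
\def\tr{{\rm tr}}
\def\o{{\rm o}}
\def\Res{{\rm Res}}
\def\ord{{\rm ord}\,}
\def\F{{\cal F}}
\def\m{\mathfrak{m}}

\title{Conformal Designs from Extremal Vertex Operator Algebras
without Modular Invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give an elementary proof of H\"ohn's theorem that the homogeneous subspaces
of an extremal self-dual vertex operator algebra are conformal $11$-, $7$-, or
$3$-designs. It uses neither Zhu's modular invariance theorem nor a reduction to
Virasoro highest weight vectors. The graded traces remain formal power series,
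and the theorem follows from Nakayama's lemma and unique factorization in the
ring of modular forms.
\end{abstract}


\section{Introduction}

Extremal objects tend to carry designs. For doubly-even self-dual codes this is
a theorem of Assmus and Mattson~\cite{AsMa}, and for even unimodular lattices it
is due to Venkov~\cite{Ve}. Building on work of Matsuo~\cite{Ma},
H\"ohn~\cite{Ho-design} defined conformal designs and proved the corresponding
result for vertex operator algebras: every homogeneous subspace of an extremal
vertex operator algebra of central charge $c\equiv 0$, $8$, or $16\pmod{24}$ is a
conformal $11$-, $7$-, or $3$-design, respectively (\cite{Ho-design}, Thm.~3.1).
This theorem is our subject. The classification results in the last section
of~\cite{Ho-design} are not considered.

H\"ohn's proof quotes two results of Zhu~\cite{Zhu}. A recursion formula for
graded traces reduces the problem to Virasoro highest weight vectors, and the
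modular invariance theorem turns the traces of these vectors into modular forms
with a character. The later variants by Miezaki~\cite{Mi} take the same route.
The recursion is a short formal computation, but modular invariance is deep. One
has to prove that the traces converge, solve differential equations with a regular
singular point, exclude logarithmic terms, and show that the traces span the space
of genus-one correlation functions.

We show that none of this is needed. Two applications of Nakayama's lemma to the
recursion, and one greatest common divisor, prove the theorem. The recursion is
derived below. Apart from it, we use only the basic properties of Zhu's algebra
and of his change of coordinates, and textbook facts on modular forms.

\medskip

The paper has two further sections. Section~\ref{basic} fixes the notation and
derives the recursion. Section~\ref{extremal} contains the proof. It ends with a
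remark showing that, for a reader who prefers to quote modular invariance, the
original argument can also be cut down to a few lines.

\medskip

Several ingredients are due to others. That $C_2$-cofiniteness makes the module
of traces finitely generated, and that the recursion degenerates at $q=0$ to the
relations of Zhu's algebra, are ideas of Zhu~\cite{Zhu}; see also~\cite{DLM-mod}.
Lemma~\ref{rankone} is an elementary counterpart of the fact that the conformal
blocks of a self-dual vertex operator algebra have rank one, cf.~\cite{DGT}.
Dong and Mason~\cite{DM} and Hurley~\cite{Hu} studied spaces of traces as modules
over the modular forms and the Serre derivative, starting from modular invariance.
Lemma~\ref{bound} is a formal relative of the rank one case of the free module
theorem of Marks and Mason~\cite{MM}. The use of skew-symmetry in the proof of
Theorem~\ref{main} is taken from~\cite{Ho-design}. What appears to be new is the
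combination of Lemmas~\ref{rankone} and~\ref{bound}, which bounds the weight of a
trace without any transformation law.


\section{Definitions and basic identities}\label{basic}

Let $V=\bigoplus_{n\geq 0}V_n$ be a vertex operator algebra with $V_0=\C\one$,
Virasoro element $\omega$ and central charge $c\in 8\Z$. Write
$Y(a,z)=\sum_m a_{(m)}z^{-m-1}$. For $a\in V_d$ put $a_n=a_{(n+d-1)}$ and
$\o(a)=a_0$, and extend both linearly in~$a$.

We keep the standing assumptions of~\cite{Ho-design}. First, $V$ is
{\it $C_2$-cofinite\/}: the vectors $a_{(-2)}b$ span a subspace of finite
codimension. Second, $V$ is a direct sum of Virasoro highest weight modules. Thus
$$V=V_\omega\oplus K,$$
where $V_\omega$ is the subalgebra generated by $\omega$ and the Virasoro
submodule $K$ is the sum of the summands of positive highest weight. Let
$\pi:V\to V_\omega$ be the projection with kernel~$K$. The {\it minimal weight\/}
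$\mu(V)$ is the lowest degree occurring in~$K$.

\medskip

\noi{\bf Definition} (\cite{Ho-design}){\bf :} The subspace $V_n$ is a
{\it conformal $t$-design\/} if $\tr|_{V_n}\o(v)=\tr|_{V_n}\o(\pi(v))$ for every
$v\in V_s$ with $s\leq t$.

\medskip

We need two constructions of Zhu. The first is the change of coordinates
$$Y[a,z]=e^{dz}\,Y(a,e^z-1)=\sum_m a[m]z^{-m-1}\qquad (a\in V_d).$$
It defines a second vertex operator algebra structure on $V$, with Virasoro element
$\tilde\omega=\omega-\frac{c}{24}\one$ (\cite{Zhu}, Thm.~4.2.1; \cite{DLM-mod},
Sect.~2). The operators $L[m]=\tilde\omega[m+1]$ are linear combinations of the
$L_j$ and the identity, so they preserve~$K$. One has $L[-1]=L_{-1}+L_0$, and the
eigenspaces $V_{[s]}$ of $L[0]$ satisfy
\begin{equation}\label{filtration}
\bigoplus_{s\leq t}V_{[s]}=\bigoplus_{s\leq t}V_s \qquad\hbox{for all $t$.}
\end{equation}

The second is {\it Zhu's algebra\/} $A(V)=V/O(V)$, with unit $\one+O(V)$.
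Here $O(V)$ is spanned by the vectors
\begin{equation}\label{circ}
a\circ b=\Res_z\,\frac{e^z}{(e^z-1)^2}\,Y[a,z]b
=a[-2]b-\sum_{k\geq 1}(2k-1)\,\beta_{2k}\,a[2k-2]b,
\end{equation}
and the $\beta_k$ are given by $z/(e^z-1)=\sum_k\beta_kz^k$. (The substitution
$y=e^z-1$ gives the usual formula for $a\circ b$.) If $V$ is rational, then $A(V)$
is finite-dimensional and semisimple, and its simple modules are the lowest degree
subspaces of the irreducible $V$-modules (\cite{Zhu}, Sect.~2.2; \cite{DLM-tw}).

\medskip

All our series lie in the ring $\F=\C((q^{1/3}))[x,x^{-1}]$, in which $x$ only
records a grading. A nonzero homogeneous element has the form
$$f=x^w\,(\alpha q^\lambda+\hbox{higher powers of $q$}),\qquad \alpha\neq 0.$$
It is invertible. We call $w$ its {\it weight\/} and $\lambda=\ord f$ its
{\it order.\/} For even $k\geq 2$ consider the Eisenstein series
$$G_k=x^k\Bigl(\beta_k-\frac{2}{(k-1)!}\sum_{n\geq 1}\frac{n^{k-1}q^n}{1-q^n}\Bigr).$$
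The {\it Serre derivative\/} is the derivation $\vartheta$ of $\F$ given in
weight $w$ by $\vartheta f=x^2q\frac{d}{dq}f-wG_2f$. As $\beta_2=\frac{1}{12}$,
the element $f$ above has
\begin{equation}\label{leading}
\vartheta f=x^{w+2}\Bigl(\bigl(\lambda-\tfrac{w}{12}\bigr)\alpha q^\lambda
+\hbox{higher powers of $q$}\Bigr).
\end{equation}

Let $R=\C[G_4,G_6]$ be the ring of modular forms. The following facts are
classical~\cite{Za}. The ring $R$ is a polynomial ring in generators of weights $4$
and $6$; in particular, it has no nonzero element of weight~$2$. It contains $G_k$
for all even $k\geq 4$, and $\vartheta R\subset R$. A homogeneous element of $R$ of
positive order is divisible by the discriminant $\Delta\in R$, which has weight~$12$.

Finally, define a linear map $Z:V\to\F$ by
$$Z(v)=x^s\sum_{n\geq 0}\tr|_{V_n}\o(v)\,q^{n-c/24}\qquad\hbox{for $v\in V_{[s]}$.}$$

\begin{prop}[Zhu~\cite{Zhu}, Sect.~4.3]\label{recursion}
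For all $a$, $b\in V$ one has $Z(a[0]b)=0$ and
\begin{align}
Z(a[-2]b)&=\sum_{k\geq 2}(2k-1)\,G_{2k}\,Z(a[2k-2]b),\label{wp}\\
\vartheta Z(b)&=Z(L[-2]b)+\sum_{k\geq 2}G_{2k}\,Z(L[2k-2]b).\label{serre}
\end{align}
\end{prop}

We recall the proof to make clear that it is purely formal; see also~\cite{Mil},
App.~B.

\smallskip

\pf The identities are homogeneous, so we may put $x=1$. Write
$\langle A\rangle=\tr|_V\,A\,q^{L_0-c/24}$. In the coordinate $z$, the commutator
formula and Zhu's formula for the zero mode of a product, both special cases of
the Jacobi identity, read
\begin{align*}
C_n:=[a_n,b_{-n}]&=\o\bigl(\Res_z\,e^{nz}\,Y[a,z]b\bigr),\\
\o(a)\o(b)+\sum_{n\geq 1}(a_{-n}b_n+b_{-n}a_n)
&=\o\Bigl(\Res_z\,\frac{e^z}{e^z-1}\,Y[a,z]b\Bigr).
\end{align*}
Hence $Z(a[0]b)=\langle C_0\rangle=0$. For $n\geq 1$, cyclicity of the trace gives
$\langle b_{-n}a_n\rangle=q^n\langle a_nb_{-n}\rangle$, so
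$\langle b_{-n}a_n\rangle=\frac{q^n}{1-q^n}\langle C_n\rangle$. Likewise
$\langle a_{-n}b_n\rangle=-\frac{q^n}{1-q^n}\langle C_{-n}\rangle$. Insert this
into the trace of the second formula and expand
$$\frac{e^z}{e^z-1}-\sum_{n\geq 1}\frac{q^n}{1-q^n}\,(e^{nz}-e^{-nz})
=\frac1z+\frac12+\sum_{k\geq 1}G_{2k}\,z^{2k-1}.$$
The result is
$$\langle\o(a)\o(b)\rangle=Z(a[-1]b)+\sum_{k\geq 1}G_{2k}\,Z(a[2k-1]b).$$
For $a=\tilde\omega$ this is~(\ref{serre}), because $\o(\tilde\omega)=L_0-c/24$.
Replacing $a$ by $L[-1]a$ gives~(\ref{wp}), because $\o(L[-1]a)=0$ and
$(L[-1]a)[m]=-m\,a[m-1]$. \eop


\section{The design property of extremal vertex operator algebras}\label{extremal}

A rational vertex operator algebra $V$ is {\it self-dual\/} if every irreducible
$V$-module is isomorphic to $V$. The only simple $A(V)$-module is then $V_0$, so
$A(V)=\C$, that is,
\begin{equation}\label{zhualgebra}
V=\C\one+O(V).
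\end{equation}
A self-dual $V$ is {\it extremal\/}~\cite{Ho-dr} if
$\mu(V)\geq\left[\frac{c}{24}\right]+1$.

\begin{theorem}[H\"ohn]\label{main}
If $V$ is extremal, then every $V_n$ is a conformal $t$-design, where $t=11$, $7$,
or $3$ according as $c\equiv 0$, $8$, or $16\pmod{24}$.
\end{theorem}

The proof uses two lemmas. The first says that the traces generate an $R$-module
of rank one.

\begin{lemma}\label{rankone}
If $V$ is self-dual, there is a nonzero homogeneous $f\in\F$ with
$Z(V)\subset Rf$.
\end{lemma}

\pf Let $M\subset\F$ be the graded $R$-module generated by $Z(V)$. We read
equation~(\ref{wp}) modulo two maximal ideals of $R$.

The first is $R_+=(G_4,G_6)$. By~(\ref{wp}), all $Z(a[-2]b)$ lie in $R_+M$. For
$a$, $b$ of fixed degrees, $a[-2]b$ equals $a_{(-2)}b$ up to terms of lower degree.
So by $C_2$-cofiniteness and induction on the degree, the $a[-2]b$ span a subspace
of finite codimension in $V$. Thus $M/R_+M$ is finite-dimensional. Since $M$ has
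no negative weights, it is finitely generated.

The second is the kernel $\m$ of the evaluation $R\to\C$ at $q=0$, $x=1$.
From~(\ref{circ}), (\ref{wp}) and $Z(a[0]b)=0$ we get
$$Z(a\circ b)=\sum_{k\geq 2}(2k-1)(G_{2k}-\beta_{2k})\,Z(a[2k-2]b)\in\m M.$$
By~(\ref{zhualgebra}), the module $P=M/RZ(\one)$ therefore satisfies $P=\m P$.
By Nakayama's lemma, $P$ is annihilated by an element of $1+\m$. As $P$ is graded,
it is also annihilated by a nonzero homogeneous component $d$ of this element.
Take $f=Z(\one)/d$. \eop

The second lemma takes the place of the valence formula.

\begin{lemma}\label{bound}
Let $f\in\F$ be nonzero and homogeneous, and let $N\subset Rf$ be a graded
$R$-submodule with $\vartheta N\subset N$. If all nonzero homogeneous elements of
$N$ have order at least~$\nu$, then they all have weight at least~$12\nu$.
\end{lemma}

\pf Assume $N\neq 0$. Moving the greatest common divisor of the homogeneous ideal
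$N/f\subset R$ into $f$, we can write $N=Jg$. Here $g$ is homogeneous, of weight
$w$ say, and $J$ is a homogeneous ideal whose elements have no common prime factor.

Put $h=\vartheta g/g$. For every $r\in J$ one has
$$rh=\vartheta(rg)/g-\vartheta r\in R.$$
So $h$ is a quotient of elements of $R$ whose reduced denominator divides all
elements of $J$. Hence $h\in R$. But $h$ is homogeneous of weight~$2$, so $h=0$.
Now~(\ref{leading}) gives $w=12\,\ord g$.

Since $\Delta$ is not a common factor of $J$, some homogeneous $r\in J$ has
order~$0$. Therefore $\ord g=\ord(rg)\geq\nu$. All weights in $N\subset Rg$ are at
least $w$, and $w\geq 12\nu$. \eop

\noi{\bf Proof of Theorem~\ref{main}.} Put $\mu=\left[\frac{c}{24}\right]+1$, so
that $K\cap V_n=0$ and $V_n\subset V_\omega$ for $n<\mu$. Let $v\in K$ and
$u\in V_n$ with $n<\mu$. The modes of $u$ are built from the $L_j$ and so
preserve~$K$. The skew-symmetry $Y(v,z)u=e^{zL_{-1}}Y(u,-z)v$ then shows that
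$\o(v)u\in K\cap V_n=0$. Hence
\begin{equation}\label{order}
\hbox{no power of $q$ below $q^{\mu-c/24}$ occurs in $Z(v)$ for $v\in K$.}
\end{equation}

Let $N$ be the $R$-module generated by $Z(K)$. As the $L[m]$ preserve $K$, it is
graded and, by~(\ref{serre}), stable under~$\vartheta$. By Lemma~\ref{rankone}
and~(\ref{order}), Lemma~\ref{bound} applies to $N$ with $\nu=\mu-c/24$. Thus
\begin{equation}\label{vanishing}
Z(K\cap V_{[s]})=0\qquad\hbox{for $s<12\mu-c/2$.}
\end{equation}

For $c\equiv 0$, $8$, $16\pmod{24}$ the number $12\mu-c/2$ equals $12$, $8$, $4$,
which is $t+1$. If $v\in V$ has degree at most $t$, then $v-\pi(v)$ lies in
$\bigoplus_{s\leq t}K\cap V_{[s]}$ by~(\ref{filtration}). So $Z(v-\pi(v))=0$, and
comparing coefficients gives $\tr|_{V_n}\o(v)=\tr|_{V_n}\o(\pi(v))$ for all~$n$.
\eop

\medskip

\noi{\bf Remark:} The derivation of~(\ref{vanishing}) works for any self-dual $V$
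and any integer $\mu\leq\mu(V)$. The homogeneous subspaces of a self-dual $V$ are
therefore conformal $t$-designs whenever $t<12\mu(V)-c/2$.

\medskip

\noi{\bf Remark:} If one does quote modular invariance, the first and last
paragraphs of the proof of Theorem~\ref{main} can be joined directly, without
Proposition~\ref{recursion}, the two lemmas, or highest weight vectors. The result
to quote is the following (\cite{Zhu}; \cite{DLM-mod}, Thm.~1.4). For $V$ self-dual
and $v\in V_{[s]}$, the series $F=Z(v)|_{x=1}$ with $q=e^{2\pi i\tau}$ is holomorphic
on the upper half plane and transforms with weight $s$ under ${\rm SL}_2(\Z)$, up to
a character. Every character of ${\rm SL}_2(\Z)$ has order dividing~$12$, so
$F^{12}/\Delta^s$ is an invariant holomorphic function. If $v\in K$ and
$s<12\mu-c/2$, it vanishes at the cusp by~(\ref{order}) and hence is zero.
This is~(\ref{vanishing}).


\end{document}
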